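\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Testing Graph Isotopy with Zigzags: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Colin de Verdi\`ere and de Mesmay showed that isotopy of two embeddings
  of a graph can be decided in linear time on an orientable surface, and in
  $O(n^{3/2}\log n)$ time in a punctured plane.  Both algorithms rest on a
  topological theorem: for embeddings that differ by an oriented
  homeomorphism, it suffices to test for homotopy a family of cycles that
  traverses each edge at most four times.

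  We give a short proof of this theorem, with the same constant, and deduce
  both time bounds.  The main observation is that, in the universal cover,
  the graph can be read off from the crossings of its zigzag curves: its
  edges are the crossing pairs, and its vertices are the chordless cycles
  of the crossing graph.  This replaces the tightening of families of
  self-intersecting curves on which the original proof is built.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

When can one drawing of a graph on a surface be moved to another without
ever creating a crossing?  This is the \emph{graph isotopy problem}.  It
comes up, for instance, when one morphs a picture or simplifies a map in the
presence of obstacles.

There are two natural obstructions.  The drawings may fail to be related by
an orientation-preserving homeomorphism of the surface, or some closed walk
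of the graph may be drawn in two different homotopy classes.  It turns out
that there is no other obstruction, and even that closed walks of linear
total length suffice to detect the second one.  The purpose of this paper is
to give a simple explanation of these facts.

\subsection{Related Work}

The passage from homotopy to isotopy, for a simple closed curve or for a
homeomorphism, is due to Baer~\cite{baer} and Epstein~\cite{epstein}.
Ladegaillerie~\cite{lad} proved that the two obstructions above are the only
ones for graphs.  Colin de Verdi\`ere and de Mesmay~\cite{cm} found a test
family of linear size, and combined it with the homotopy tests of Lazarus
and Rivaud~\cite{lr}, Erickson and Whittlesey~\cite{ew}, and Cabello et
al.~\cite{clms}.  We know of no other proof of their theorem.  More recent
papers~\cite{cdd,dubois} ask instead whether a drawing is homotopic to an
embedding.  Along the way, Colin de Verdi\`ere, Despr\'e, and
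Dubois~\cite{cdd} use Epstein's results to turn homotopies between certain
one-vertex embeddings into isotopies, but they do not look for a short test
family.

Our method has precedents in geometric topology and group theory.  The
Alexander method~\cite[Section~2.3]{fm} identifies a homeomorphism from its
action on simple curves.  The invariance of linking at infinity is the basis
of the Dehn--Nielsen--Baer theorem~\cite[Chapter~8]{fm}.  Crossing graphs of
lifted curves appear in the work of Mosher, Sageev, and Whyte~\cite{msw},
and Cashen and Macura~\cite{cashen} and Hagen and Touikan~\cite{ht} build a
cube complex or a tree from a pattern of lines in a free group.  We borrow
this point of view, but need none of these theorems.

\subsection{Our Results}

We reprove the two main results of~\cite{cm}.  In both, the correspondence
between the vertices and half-edges of the two embeddings is part of the
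input, and vertices may move during the isotopy.

\begin{theorem}\label{T:surf}
  Let a graph $H$ be cellularly embedded on an orientable surface~$S$, with
  or without boundary.  For $i=1,2$, let $G_i$ be an embedding of a
  graph~$G$ on~$S$, transverse to~$H$, and given by the combinatorial map,
  of size~$k_i$, of its overlay with~$H$.  Then isotopy of $G_1$ and~$G_2$
  can be decided in $O(k_1+k_2)$ time, with a constant independent of~$S$.
\end{theorem}

\begin{theorem}\label{T:plane}
  Let $G_1$ and $G_2$ be polygonal embeddings of a graph, with $k_1$ and
  $k_2$ segments, in the plane minus a set $P$ of $p$ points.  For every
  $\varepsilon>0$, their isotopy in $\R^2\setminus P$ can be decided in time
  \[
    O\Big(\sum_{i=1,2}(k_i+p)\log(k_i+p)+
    \min\big\{(k_1+k_2)p,\ p^{1+\varepsilon}+(k_1+k_2)\sqrt p\log p\big\}\Big).
  \]
  This is $O(n^{3/2}\log n)$ for an input of size~$n$.
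\end{theorem}

\subsection{Overview of the Techniques}

The substance of both results is Theorem~\ref{T:test} below, which provides
the test family.  The proof in~\cite{cm} surrounds the graph by curves with
no monogon, bigon, or triangle, and shows that such families are rigid up to
isotopy.  It pushes the curves towards geodesics using a result of de Graaf
and Schrijver~\cite{gs}, sorts them inside corridors, and matches them
polygon by polygon.  Surfaces of nonnegative Euler characteristic require
separate proofs.

We use essentially the same test cycles, but we never isotope a
self-intersecting curve.  The argument splits into two independent steps.
\begin{enumerate}
\item \emph{The test cycles determine the homotopy class of the graph}
  (Section~\ref{S:zig}).  Which of their lifts cross is a homotopy
  invariant, and a lemma on trees recovers the lifted graph from this
  information.
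\item \emph{Homotopy implies isotopy} (Section~\ref{S:iso}).  Once the whole
  graph is fixed up to homotopy, we can work with the boundary curves of a
  neighborhood, which are simple and disjoint.  The theorems of Baer and
  Epstein then apply.
\end{enumerate}
The test cycles (there described with ``crossovers''), the deletion of edges
next to disk faces, the homology argument at the end of
Section~\ref{S:iso}, and the implementation in Section~\ref{S:algo}
follow~\cite{cm}.  The second step is a form of Ladegaillerie's theorem,
which we prove by standard cutting arguments.  Our contribution is the first
step, together with this way of dividing the proof.  No result
of~\cite{cm} or~\cite{lad} is assumed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

\subsection{Background}

\paragraph*{Curves and graphs on surfaces.}
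The surface $S$ is compact, connected, and oriented.  Graphs are finite and
may have loops and multiple edges.  Except for $H$, whose faces are open
disks and which thus contains $\partial S$, they are embedded in the
interior of~$S$.  An embedded graph can be made piecewise-linear by an
ambient isotopy~\cite[Appendix]{epstein}, so it has a regular neighborhood.
A \emphdef{cycle} is a closed curve in~$S$ or a closed walk in a graph,
repetitions allowed.  Homotopies are free, and are denoted by~$\simeq$.

Cutting $S$ along disjoint simple cycles yields connected surfaces, called
\emphdef{pieces}.  If none of the cycles is contractible, the fundamental
group of each piece injects into $\pi_1(S)$, by van Kampen's theorem.

\paragraph*{Homeomorphisms and isotopies.}
A homeomorphism $h$ of $S$ is \emphdef{oriented} if it preserves the
orientation.  It \emphdef{fixes a cycle $\gamma$ up to homotopy} if
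$h\circ\gamma\simeq\gamma$.  It fixes a subset $Y$ up to homotopy if $h|_Y$
is homotopic in~$S$ to the inclusion.  An \emphdef{isotopy} of embeddings is
a continuous family of embeddings, and an \emphdef{ambient isotopy} is a
continuous family of homeomorphisms starting at the identity.  We use four
classical facts about oriented surfaces.
\begin{description}
\item[(T1)] A contractible simple cycle bounds a disk.  If two
  non-contractible simple cycles in the interior of a surface are homotopic,
  an ambient isotopy supported in the interior takes one to the other
  pointwise~\cite[Theorems 1.7 and~2.1]{epstein}.
\item[(T2)] An oriented homeomorphism of a compact surface that is homotopic
  to the identity is isotopic to it, the boundary being allowed to
  move~\cite[Theorem~1.12]{fm}.  This applies to every oriented
  homeomorphism of the sphere.
\item[(T3)] Two orientation-preserving embeddings of finitely many disjoint
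  closed disks in a connected surface without boundary differ by a compactly
  supported ambient isotopy (the disk theorem~\cite[Chapter~3]{rs}).
\item[(T4)] A homeomorphism of an annulus that is the identity on the
  boundary is isotopic, relative to the boundary, to a power of the Dehn
  twist~\cite[Proposition~2.4]{fm}.
\end{description}

\paragraph*{Covering spaces and hyperbolic geometry.}
Let $f$ map a connected graph $Y$ to a surface.  Choosing a lift of $f$ to
the universal covers identifies $f_*\pi_1(Y)$ with a group $F$ of deck
transformations.  Homotopy classes of maps from $Y$ correspond to conjugacy
classes of homomorphisms from $\pi_1(Y)$.  Hence, for a homeomorphism~$h$ of
the surface,
\begin{equation}\label{E:commute}
  h\circ f\simeq f\quad\Longleftrightarrow\quad
  \text{some lift of $h$ commutes with every element of $F$.}
\end{equation}

If $\pi_1(S)$ is not abelian, the interior of $S$ has a complete hyperbolic
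metric without cusps, and its universal cover is the hyperbolic
plane~$\HH$; see~\cite[Chapter~1]{fm}.  Lifts of non-contractible cycles
then have the following properties.
\begin{description}
\item[(H1)] A lift has two distinct \emphdef{endpoints} on the circle at
  infinity.  A homotopy between two cycles induces a bijection between their
  lifts that preserves endpoints and commutes with the deck transformations.
\item[(H2)] Two lifts with a common endpoint are preserved by a common
  non-trivial deck transformation.  (In a discrete group, two hyperbolic
  isometries with a common fixed point have a common non-trivial power.)
\item[(H3)] Suppose that two lifts are simple, and are either disjoint or
  meet in a single transverse crossing.  Then they meet if and only if their
  endpoints are four distinct points that alternate on the circle.  (This
  is the Jordan curve theorem, since by (H2) a common endpoint would turn
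  one crossing into infinitely many.)
\end{description}

\subsection{Combinatorial Maps}\label{S:maps}

As in~\cite{cm}, the \emphdef{combinatorial map} of a possibly non-cellular
embedding records the cyclic order of the half-edges at each vertex and, for
each face, its boundary walks, its genus, and the number of components of
$\partial S$ it contains.  An isolated vertex counts as a boundary walk.

Two embeddings of $G$ have the same map if and only if an oriented
homeomorphism of $S$ takes one to the other pointwise.  Indeed, equal cyclic
orders give an oriented homeomorphism between regular neighborhoods, and it
extends over the faces by the classification of surfaces.  Since half-edges
are labeled, two maps can be compared in linear time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homotopies of Graphs and Their Zigzags}\label{S:zig}

Let $K$ be a connected graph embedded on $S$, with a spanning tree $\tau$
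and $r\ge1$ other edges.  Each of these edges forms a \emphdef{fundamental
cycle} with~$\tau$.  Contracting $\tau$ inside a disk gives an embedded
graph $R$ with one vertex and $r$ loops.

A \emphdef{corner} is the sector between two consecutive half-edges at a
vertex.  In each corner of $R$, draw an arc close to $R$ between the
midpoints of the two edges bounding it.  Four arcs end at each midpoint;
join them in pairs so that they cross there (Figure~\ref{F:star}).  The
resulting cycles, oriented arbitrarily, are the \emphdef{zigzags}.  Each
follows a walk in $R$ that turns alternately sharply left and sharply right.
Undoing the contraction replaces each corner by a portion of the tour
around~$\tau$, and so turns the zigzags into cycles of~$K$.  These portions
partition the tour.  Thus the zigzags traverse each edge of $K$ exactly
twice in total, and can be listed in linear time.

\begin{theorem}\label{T:zig}
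  Assume that $\pi_1(K)\to\pi_1(S)$ is injective.  Let $\Lambda(K)$ consist
  of one fundamental cycle~$a$ and, if $r\ge2$, of all the zigzags.  If an
  oriented homeomorphism $h$ of $S$ fixes each cycle of $\Lambda(K)$ up to
  homotopy, then it fixes $K$ up to homotopy.
\end{theorem}

The proof occupies this section.  The contraction is a homotopy equivalence
realized by a homotopy in~$S$, so we may assume that $K=R$ and that $a$ is a
directed loop.  For $r=1$ there is nothing to prove.  So let $r\ge2$; then
$\pi_1(S)$ is not abelian, and we work in~$\HH$.

\subsection{The Crossing Graph}

By injectivity, the preimage $\wt R$ of $R$ in $\HH$ is a forest.  Its
vertices have degree $2r\ge4$.  Call \emphdef{lines} the lifts of the
zigzags.  A line follows a walk without backtracking, hence a bi-infinite
simple path of~$\wt R$.  Each corner of $\wt R$ is followed by exactly one
line.  Each edge is followed by exactly two lines, which cross at its
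midpoint, and lines meet nowhere else.

\emph{Two distinct lines have at most one edge in common.}  Otherwise they
would share the path between two common edges, hence two consecutive edges,
hence a corner.  We thus obtain a simple graph $X$, the \emphdef{crossing
graph}, whose nodes are the lines and whose edges are the edges of~$\wt R$,
each joining the two lines that follow it.  The \emphdef{star} of a vertex
of $\wt R$ is the set of its incident edges.

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[scale=.8]
    \foreach \t/\i in {0/1,90/2,180/3,270/4}{
      \begin{scope}[rotate=\t]
        \draw[very thick] (0,0)--(2.2,0);
        \node at (2.55,0) {$e_{\i}$};
        \draw[blue] (1.7,-.6)--(-.6,1.7);
        \node[blue] at (.9,.9) {$Z_{\i}$};
      \end{scope}}
    \fill (0,0) circle (3pt);
    \node at (.25,.25) {$v$};
    \begin{scope}[xshift=7cm]
      \draw[very thick] (-1.1,-1.1) rectangle (1.1,1.1);
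      \foreach \t/\i in {0/1,90/2,180/3,270/4}{
        \begin{scope}[rotate=\t]
          \fill[blue] (1.1,1.1) circle (3.5pt);
          \node[blue] at (1.5,1.5) {$Z_{\i}$};
          \node at (1.5,0) {$e_{\i}$};
        \end{scope}}
    \end{scope}
  \end{tikzpicture}
  \caption{The lines around a vertex of $\wt R$, and the corresponding
    chordless cycle of~$X$.}
  \label{F:star}
\end{figure}

\begin{lemma}\label{L:star}
  The edge sets of the chordless simple cycles of $X$ are exactly the stars.
\end{lemma}
\begin{proof}
  Let $e_1,\dots,e_{2r}$ be the edges around a vertex $v$, and let $Z_i$ be
  the line following the corner between $e_i$ and $e_{i+1}$.  A line passes
  $v$ at most once, so the $Z_i$ are distinct and the $e_i$ form a simple
  cycle of~$X$.  A chord would be an edge, not incident to $v$, common to
  two of these lines.  They would then share the whole path from $v$ through
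  that edge, which has at least two edges.  This is impossible.

  Conversely, consider a chordless simple cycle of~$X$.  Its edges lie in a
  single tree of~$\wt R$.  Suppose that two of them, $e$ and~$f$, have no
  common vertex; then a third edge $d$ separates them in the tree.  Removing
  $e$ and $f$ from the cycle leaves two disjoint paths of~$X$.  The lines on
  either path together follow a connected subgraph of the tree containing
  $e$ and~$f$, and therefore~$d$.  So $d$ joins the two paths in~$X$, and is
  a chord, a contradiction.  Hence the edges of the cycle are pairwise
  adjacent in the tree, and so lie in one star.  As this star is itself a
  simple cycle of $X$, they form all of it.
\end{proof}

\subsection{Recovering an Automorphism}

Choose a lift $\wt h$ of $h$ to $\HH$, and define the automorphism $\varphi$
of the deck group by $\wt h g=\varphi(g)\wt h$.

\begin{lemma}\label{L:auto}
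  There is an automorphism $\psi$ of the graph $\wt R$ such that
  $\psi g=\varphi(g)\psi$ for every deck transformation~$g$.  It covers an
  automorphism $\sigma$ of $R$ with $\sigma\simeq h|_R$ in~$S$.
\end{lemma}
\begin{proof}
  If a line $Z$ lifts the zigzag $\gamma$, then $\wt h(Z)$ lifts
  $h\circ\gamma\simeq\gamma$.  By (H1), we get a permutation $Z\mapsto Z^*$
  of the lines such that $Z^*$ has the endpoints of $\wt h(Z)$ and
  $(gZ)^*=\varphi(g)Z^*$.  Two lines $Z,W$ cross if and only if $\wt h(Z)$
  and $\wt h(W)$ do, and by (H3) this holds if and only if $Z^*$ and $W^*$
  cross.  So the permutation is an automorphism of~$X$.

  It therefore permutes the edges of $\wt R$ and, by Lemma~\ref{L:star}, the
  vertices of~$\wt R$, preserving incidence.  This defines $\psi$, which we
  take linear on each edge.  The relation $\psi g=\varphi(g)\psi$ is
  inherited from the lines, so $\psi$ descends to an automorphism $\sigma$
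  of~$R$.  Since $\wt h$ satisfies the same relation, the homotopy from
  $\psi$ to $\wt h|_{\wt R}$ along hyperbolic segments descends to~$S$.
\end{proof}

\subsection{End of Proof}

\begin{proof}[Proof of Theorem~\ref{T:zig}]
  We show that $\sigma$ is the identity.  First note that \emph{two lifts of
  loops of $R$ that lie in the same tree and share an endpoint coincide as
  sets}.  Indeed, by (H2) one deck transformation translates both, and a
  translation of a tree has only one axis.

  Fix a vertex $v$ of $\wt R$.  For each half-edge $x$ at $v$, let $\rho_x$
  be the ray that starts with $x$ and keeps following the same loop of~$R$.
  These $2r$ rays meet only at $v$, and by the preceding remark their
  endpoints are distinct.  So the cyclic order of the half-edges at $v$ is
  that of these endpoints at infinity.  The rays $\wt h(\rho_x)$ come in the
  same cyclic order, because $h$ is oriented.  By (H1) they have the same
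  endpoints as the rays $\psi(\rho_x)=\rho_{\psi(x)}$ at $\psi(v)$.  Hence
  $\sigma$ preserves the cyclic order of the half-edges of $R$, and it
  suffices to show that it fixes the directed loop~$a$.

  Suppose that $a'=\sigma(a)$ differs from $a$.  As
  $a'\simeq h\circ a\simeq a$, there are lifts $A$ of $a$ and $A'$ of $a'$
  with the same source and the same target.  They are distinct, so they lie
  in different trees, and bound a strip.  Since $r\ge2$, another loop leaves
  $a$ on some side, say the left.  Applying $\sigma$, the same holds
  for~$a'$.  One of $A,A'$ has the strip on its left; by symmetry, say~$A$.
  Take a vertex $v$ of $A$ and a half-edge $x$ at $v$ to the left of~$A$.
  The ray $\rho_x$ never returns to $A$ and never meets~$A'$.  It thus stays
  in the strip, and ends at an endpoint of~$A$.  But the two halves of $A$
  are also among the $2r$ rays at $v$, whose endpoints are distinct.  This
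  is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isotopies of Graph Embeddings}\label{S:iso}

We now prove the topological theorem of~\cite{cm}.

\begin{theorem}\label{T:test}
  From the combinatorial map of an embedding $G_1$ of $G$ on $S$, one can
  compute in linear time a family $\Lambda$ of cycles of $G$, traversing
  each edge at most four times in total, with the following property.  If
  $G_2=h\circ G_1$ for an oriented homeomorphism $h$ of~$S$, and each cycle
  of $\Lambda$ has homotopic images in $G_1$ and $G_2$, then an ambient
  isotopy takes $G_1$ to $G_2$ pointwise.
\end{theorem}

We identify $G$ with $G_1$.  It is enough to isotope $h$ to a homeomorphism
$h'$ that is the identity on~$G$, for then $h\circ h'^{-1}$ is isotopic to
the identity and agrees with $h$ on~$G$.

\subsection{Isotopies of Subsurfaces}

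\begin{lemma}\label{L:piece}
  Let $C$ be a finite union of disjoint non-contractible simple cycles in
  the interior of~$S$, fixed pointwise by an oriented homeomorphism~$h$.
  Let $Q$ be a piece of $S$ cut along~$C$.  Then $h$ maps $Q$ to itself.
  Moreover, if a map $f$ from a connected graph to $Q$ satisfies
  $h\circ f\simeq f$ in~$S$, then $h\circ f\simeq f$ in~$Q$.
\end{lemma}
\begin{proof}
  Being oriented, $h$ preserves each side of each cycle of $C$, and hence
  each piece.  The lifts of $C$ cut the universal cover of $S$ into regions,
  which are the universal covers of the pieces and are arranged in a tree.
  Lift $f$ into a region $\wt Q$, and let $F$ and $\wt h$ be given
  by~\eqref{E:commute}.  If $\wt h(\wt Q)=\wt Q$, apply \eqref{E:commute}
  in~$Q$.

  Otherwise, $F$ preserves both $\wt Q$ and $\wt h(\wt Q)$, since it
  commutes with~$\wt h$.  So it preserves the lift of $C$ on the boundary of
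  $\wt Q$ that separates them.  Then $f$ is homotopic in $Q$ to a map $f'$
  into the corresponding boundary cycle, on which $h$ is the identity.  Thus
  $h\circ f\simeq h\circ f'=f'\simeq f$ in~$Q$.
\end{proof}

\begin{proposition}\label{P:sub}
  Let $N$ be a compact subsurface of the interior of~$S$, possibly empty or
  disconnected, none of whose boundary cycles is contractible in~$S$, and
  with $N\ne S$.  Let $D$ be a finite union of disjoint closed disks in the
  interior of $S\setminus N$.  If an oriented homeomorphism $h$ fixes $N$ up
  to homotopy, then $h$ is isotopic to a homeomorphism that is the identity
  on $N\cup D$.
\end{proposition}
\begin{proof}
  Let $c_1,\dots,c_m$ be the boundary cycles of~$N$.  Suppose that $h$
  already fixes $c_1,\dots,c_{j-1}$ pointwise, and cut $S$ along them.  By
  Lemma~\ref{L:piece}, $h\circ c_j\simeq c_j$ in the piece containing~$c_j$.
  By (T1), an isotopy supported inside that piece makes $h$ fix $c_j$
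  pointwise as well.  So, by induction, we may assume that $h$ is the
  identity on $\partial N$.

  Each component $Q$ of $N$ is a piece of $S$ cut along $\partial N$, and
  deformation retracts onto a graph.  Lemma~\ref{L:piece}, applied to this
  graph, shows that $h|_Q$ is homotopic in $Q$ to the identity.  By (T2) it
  is isotopic to the identity, and the isotopy extends to $S$ through a
  collar outside~$Q$.  Now $h$ is the identity on $N$, so it preserves each
  component of $S\setminus N$.  Applying (T3) in the interiors of these
  components makes it the identity on $D$ too.
\end{proof}

\subsection{Preprocessing Step}

If $S$ is a sphere, $\Lambda=\emptyset$ works by (T2); assume that it is
not.  Let $U$ be a regular neighborhood of~$G$.  Each contractible boundary
cycle of $U$ bounds a unique disk, and these disks are pairwise nested or
disjoint.  Add all of them to~$U$.  The resulting subsurface contains $G$,
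and its components are of two kinds:
\begin{itemize}
\item disks, whose union we call $D$;
\item surfaces $N_K$, each made of the neighborhood $U_K$ of a component $K$
  of $G$ and of disks capping some boundary cycles of~$U_K$.  No boundary
  cycle of $N_K$ is contractible.
\end{itemize}
To find these components, cut $S$ along $\partial U$ and read the Euler
characteristics of the pieces from the combinatorial map.  As long as some
piece is a disk bounded by a cut cycle, glue it back to its neighbor, whose
Euler characteristic increases by one.  This is a pruning of leaves in the
adjacency graph of the pieces, and takes linear time.  No contractible cut
cycle survives, since an innermost one would bound a disk piece.  The
surfaces $N_K$ are the final pieces that grew from components of~$U$.

For each $N_K$, we compute a tree-cotree decomposition~\cite{eppstein} in
linear time.  Choose a spanning tree $\tau$ of~$K$.  The duals of the other
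edges form a connected graph on the boundary cycles of~$U_K$.

\emph{Case 1: every $N_K$ has a boundary.}  In the dual graph, choose a
spanning forest with exactly one uncapped cycle in each tree, and delete the
corresponding edges from $K$ to obtain~$K'$.  Collapsing the caps through
the deleted edges, starting from the uncapped cycles, shows that $N_K$
deformation retracts onto~$K'$.  Let $N$ be the union of the~$N_K$.

\emph{Case 2: $N_K=S$ for some $K$.}  Delete from $K$ the edges of a dual
spanning tree, which leaves a single face, an open disk.  As $S$ is not a
sphere, some edge $e\notin\tau$ remains; let $\gamma_e$ be its fundamental
cycle.  Let $\beta$ be a simple cycle that crosses $e$ once and otherwise
runs inside the face.  It crosses $\gamma_e$ exactly once, so it is not
contractible.  Delete $e$ too, obtaining $K'$, and let $N$ be the complement
of a thin open annulus around~$\beta$.  Then $N$ deformation retracts
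onto~$K'$.

In both cases, $N$ satisfies the hypotheses of Proposition~\ref{P:sub}.
Hence each $K'$ is not a tree and its fundamental group injects into
$\pi_1(S)$, as required in Theorem~\ref{T:zig}.

\subsection{End of Proof}

\begin{proof}[Proof of Theorem~\ref{T:test}]
  Let $\Lambda$ be the union of the families $\Lambda(K')$, together with
  $\gamma_e$ in Case~2.  It is computed in linear time.  An edge is
  traversed at most twice by zigzags and at most twice by fundamental
  cycles.

  Assume that $h$ fixes each cycle of $\Lambda$ up to homotopy.  By
  Theorem~\ref{T:zig}, it fixes each $K'$, and thus $N$, up to homotopy.  By
  Proposition~\ref{P:sub}, we may assume that it is the identity on
  $N\cup D$.  In Case~1 this set contains $G$, and we are done.

  In Case~2, by (T4), $h$ is isotopic to the $n$th power of the Dehn twist
  about $\beta$, for some integer~$n$.  In homology,
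  $[\gamma_e]=[h\circ\gamma_e]=[\gamma_e]\pm n[\beta]$.  Taking the
  algebraic intersection number with $\gamma_e$ gives $n=0$, so $h$ is
  isotopic to the identity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithms}\label{S:algo}

In both models, we answer ``isotopic'' exactly when $G_1$ and $G_2$ have the
same combinatorial map and each cycle of $\Lambda$ has homotopic images in
$G_1$ and~$G_2$.  These conditions are sufficient by Section~\ref{S:maps}
and Theorem~\ref{T:test}.  They are also necessary: an isotopy is a
homotopy, and the combinatorial map is constant along it.%
\footnote{This last point is taken as evident in~\cite{cm}.  For arbitrary
  continuous families, first push the isotopy off $\partial S$ along a
  collar.  The map is then locally constant, because every embedding close
  enough to a given one is its image under a homeomorphism isotopic to the
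  identity~\cite[Theorem~1.1]{yagasaki}.}
It remains to bound the running time.

\subsection{Surfaces: Proof of Theorem~\ref{T:surf}}\label{S:surf}

\emph{Homeomorphism test.}  Orient both overlays by one orientation of the
map of~$H$.  The cyclic orders of $G_i$ are visible in its overlay.  Its
faces are obtained by a graph search that merges the faces of the overlay
across $H$.  Their boundary components are found by tracing them, and their
genera follow from Euler's formula.  So the two maps are computed and
compared in $O(k_1+k_2)$ time.

\medskip\noindent
\emph{Homotopy tests.}  We use the following result~\cite{lr,ew}: given a
graph cellularly embedded on a closed orientable surface, after a
linear-time preprocessing, one can test two closed walks for homotopy in
time linear in their lengths.  If $S$ has a boundary, we first double $S$
and $H$ along it.  The double retracts onto $S$, so this does not change
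which cycles of $S$ are homotopic.  The edges of $H$ crossed by the image in
$G_i$ of a cycle of $\Lambda$ describe a homotopic closed walk in the dual
graph of~$H$.  Since $\Lambda$ traverses each edge at most four times, all
these walks are listed and tested in $O(k_1+k_2)$ total time.\qed

\subsection{Punctured Plane: Proof of Theorem~\ref{T:plane}}

Let $S$ be a large square with a small open disk removed around each point
of~$P$.  An isotopy has compact image, so it takes place in such a surface,
and our two conditions do not depend on which one is chosen.

\medskip\noindent
\emph{Homeomorphism test.}  A plane sweep of $G_i\cup P$ finds the cyclic
orders, the boundary walks of each face, and the face containing each point
of $P$, in $O((k_i+p)\log(k_i+p))$ time.  (We count isolated vertices as
segments.)  All faces have genus zero, so this gives the map of~$G_i$.

\medskip\noindent
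\emph{Homotopy tests.}  The images of the cycles of $\Lambda$ have
$m=O(k_1+k_2)$ segments in total.  Given a cellular decomposition of the
square with the points of $P$ among its vertices, we remove the small disks,
list the edges crossed by these cycles, and run the tests of
Section~\ref{S:surf}.  With a triangulation, built in $O(p\log p)$ time,
this costs $O(mp)$.  Alternatively, Cabello et al.~\cite[Section~4]{clms}
build in $O(p^{1+\varepsilon})$ time a decomposition in which every segment
crosses $O(\sqrt p)$ edges, which ray shooting lists in $O(\sqrt p\log p)$
time.  The cheaper of the two methods gives the stated bound.  Taking
$\varepsilon=1/2$ gives $O(n^{3/2}\log n)$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

A test family of linear size exists because the zigzags run along each edge
only twice, and yet their crossings determine the lifted graph.  The
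remaining topology concerns only disjoint simple curves and subsurfaces.

We have not treated the variant of~\cite{cm} in which some vertices must
stay fixed, nor non-orientable surfaces.  Lemma~\ref{L:star} is a statement
about plane trees and makes no use of the orientation of $S$, so it may be a
useful starting point for the latter case.

\end{document}
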